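# A trace formula for the strong generators of the Kac–Wang–Yan algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linshaw proved that the Kac–Wang–Yan algebras $\mathcal V_{m/2}$ and $\mathcal V_{-n}$ are of types $\mathcal W(2,4,\dots,2m)$ and $\mathcal W(2,4,\dots,2n^2+4n)$. We give a short proof. It uses one explicit linear functional, a sum of traces of integral operators, which vanishes on normally ordered products. Its value on a classical relation is the integral of a positive function in the first case and a Cauchy determinant in the second. The same functional proves Linshaw's conjecture that $\mathcal V_{-n+1/2}$ is of type $\mathcal W(2,4,\dots,4n^2+8n+2)$.

## 1. Introduction

The Kac–Wang–Yan algebra $\mathcal V_c$ is the simple quotient of the vacuum module of central charge $c$ over the Lie algebra $\hat{\mathcal D}^+$ of [KWY]. It is strongly generated by fields $w^1,w^3,w^5,\dots$, where $w^b$ has weight $b+1$. These fields satisfy relations exactly when $c\in\frac12\mathbb Z$, and $\mathcal V_0=\mathbb C$.

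**Theorem A** (Linshaw [L2]). *Let $m,n\ge1$.*

1. *$\{w^1,w^3,\dots,w^{2m-1}\}$ is a minimal strong generating set of $\mathcal V_{m/2}$. Thus $\mathcal V_{m/2}$ is of type $\mathcal W(2,4,\dots,2m)$.*
2. *$\{w^1,w^3,\dots,w^{2n^2+4n-1}\}$ is a minimal strong generating set of $\mathcal V_{-n}$. Thus $\mathcal V_{-n}$ is of type $\mathcal W(2,4,\dots,2n^2+4n)$.*

**Theorem B** (conjectured in [L2]). *For $n\ge1$, $\{w^1,w^3,\dots,w^{4n^2+8n+1}\}$ is a minimal strong generating set of $\mathcal V_{-n+1/2}$. Thus $\mathcal V_{-n+1/2}$ is of type $\mathcal W(2,4,\dots,4n^2+8n+2)$.*

### Previous results

Wang [Wa] conjectured Theorem A(1) and proved it for $m=1,2$. De Boer, Fehér and Honecker [BFH] treated $\mathcal V_{-1}$. Linshaw [L2] proved Theorem A in general, and verified Theorem B for $n=1$ by computer. Creutzig and Linshaw [CL] later found the generating types of related one-parameter cosets at generic values of the parameter. I know of no proof of Theorem A simpler than that of [L2], and of no earlier proof of Theorem B for $n\geq2$.

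The basic idea, due to [BFH, L1, L2] and kept here, is that a classical relation among quadratic invariants eliminates a generator whenever a certain coefficient is nonzero. Linshaw calls this coefficient the *remainder*.

In [L2], the relations are first lifted to the vacuum module by successive quantum corrections. Arguments from [L1] then show that the remainder is well defined and give a recursion for it in the rank. For $c=-n$ the recursion is solved by an inductive limit computation and an analysis of rational functions. A second recursion handles $c=m/2$. A further induction with raising operators eliminates the higher generators.

### What is new

We replace all of these steps by formula (6), which gives the remainder of every polynomial in the quadratic invariants, independently of $c$. Its proof consists of cutting a square into two triangles. There is no recursion in the rank, no quantum corrections are constructed, and all weights are treated at once.

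Theorem A is proved in §§2–4. Besides basic vertex algebra formulas [K], the proof uses only the free field realization of [KWY], Cauchy's determinant, and, for minimality, Weyl's second fundamental theorem for $\mathrm{Sp}(2n)$. Theorem B is proved in §5. No result of [L1] or [L2] is used.

### Conventions

The Wick product is ${:}ab{:}=a_{(-1)}b$. A set of homogeneous elements of positive weight *strongly generates* $V$ if $1$ and the right-nested Wick products of their derivatives span $V$. It is *minimal* if no proper subset does so.

As is standard, one may equally allow all expressions built from the generators using $\partial$ and the Wick product, in any bracketing. To recall why, let $J=\sum x_{(-k)}V$, summed over generators $x$ and $k\ge1$. The property "$a_{(-k)}V\subset J$ for all $k\ge1$" passes to derivatives. It passes to Wick products because
$$({:}ab{:})_{(-k)}=\sum_{j\ge0}\big(a_{(-1-j)}b_{(j-k)}+b_{(-1-j-k)}a_{(j)}\big).$$
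So if $1$ and such expressions span $V$, then $V=\mathbb C1+J$, and induction on weight gives the right-nested form.

## 2. Wick products as integral operators

Let $(m,n)$ be a pair of the form $(m,0)$, $(0,n)$ or $(1,n)$, and put $c=\frac m2-n$. Let $\mathcal F$ be the free field algebra with even generators $\beta^i,\gamma^i$ $(1\le i\le n)$ and odd generators $\phi^j$ $(1\le j\le m)$. All have weight $\frac12$, and the nonzero operator products are
$$\beta^i(z)\gamma^i(w)\sim\frac1{z-w},\qquad \gamma^i(z)\beta^i(w)\sim\frac{-1}{z-w},\qquad \phi^j(z)\phi^j(w)\sim\frac1{z-w}.$$

As a vector space, $\mathcal F$ is the free supercommutative algebra on the variables $X_a=\partial^aX$, where $X$ is a generator and $a\ge0$. Juxtaposition in $\mathcal F$ denotes this supercommutative product. Put
$$q_{ab}=\sum_i(\beta^i_a\gamma^i_b-\beta^i_b\gamma^i_a)-\sum_j\phi^j_a\phi^j_b=-q_{ba}.$$

**Free field realization** [KWY, §14]. *There is an embedding of vertex algebras $\mathcal V_c\hookrightarrow\mathcal F$ with $w^b\mapsto\frac12q_{0b}$ for all odd $b\geq1$.*

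We identify $\mathcal V_c$ with its image $V$.

We encode $q_{ab}$ by the polynomial kernel
$$Q_{ab}(x,y)=(-x)^ay^b-(-x)^by^a,$$
to which we assign weight $a+b+1$. The $Q_{ab}$ with $a<b$ form a basis of
$$\Lambda=\{A\in\mathbb C[x,y]:A(x,y)=-A(-y,-x)\}.$$
Let $S=\operatorname{Sym}\Lambda$. Products in $S$ are formal products, not pointwise products of kernels, and *degree* means degree in $S$. Write $S_+$ for the part of positive degree. A subscript $N$ denotes the part of weight $N$.

Let $\pi:S\to\mathcal F$ be the algebra homomorphism with $\pi(Q_{ab})=q_{ab}$. Its kernel $I$ is the ideal of classical relations. It is graded by both weight and degree.

**Lemma 1.** *For $A\in\Lambda$, the formula*
$$(D_AB)(x,y)=\int_0^xA(x,u)B(u,y)\,du+\int_0^yB(x,u)A(u,y)\,du\tag{1}$$
*defines a linear map $D_A:\Lambda\to\Lambda$. Extend it to a derivation of $S$. Then for all $F\in S$,*
$${:}\pi(A)\,\pi(F){:}\;=\;\pi(AF+D_AF).\tag{2}$$

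*Proof.* The field of $X_a$ is
$$\partial^aX(z)=\sum_{k\ge0}\frac{z^k}{k!}X_{a+k}+(-1)^a\sum_{k\ge0}\frac{(a+k)!}{z^{a+k+1}}X_k^*,$$
where $\beta_k^*=\partial/\partial\gamma_k$, $\gamma_k^*=-\partial/\partial\beta_k$ and $\phi_k^*=\partial/\partial\phi_k$ (superscripts omitted). Take the constant term of ${:}\partial^aX(z)\,\partial^bY(z){:}$. Terms with two starred operators involve only negative powers of $z$, so
$$(X_aY_b)_{(-1)}=X_aY_b+\sum_{k\ge0}\Big(\frac{(-1)^b}{b+k+1}X_{a+b+k+1}Y_k^*\pm\frac{(-1)^a}{a+k+1}Y_{a+b+k+1}X_k^*\Big),$$
with the minus sign for fermions. Hence $(q_{ab})_{(-1)}$ is multiplication by $q_{ab}$ plus the even derivation given, for every generator $X$, by
$$X_k\longmapsto\Big(\frac{(-1)^a}{a+k+1}-\frac{(-1)^b}{b+k+1}\Big)X_{a+b+k+1}.$$

Take $A=Q_{ab}$. Under the identification $X_k\leftrightarrow y^k$, this map is the operator
$$(Tf)(y)=\int_0^yf(u)A(u,y)\,du.$$
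The symmetry of $A$ gives $(Tf)(-x)=\int_0^xA(x,u)f(-u)\,du$.

Now let $B=f(-x)g(y)-g(-x)f(y)$. The derivation sends $\pi(B)$ to $\pi(B')$, where $B'\in\Lambda$ is the sum of the two kernels obtained from $B$ by replacing $f$ with $Tf$, or $g$ with $Tg$. By the two formulas for $T$, the kernel $B'$ is (1). The lemma follows by linearity and the Leibniz rule. ∎

Let $\partial$ act on $\Lambda$ as multiplication by $y-x$. Then $\partial Q_{ab}=Q_{a+1,b}+Q_{a,b+1}$, so $\pi(\partial A)=\partial\pi(A)$. Modulo $\partial\Lambda$ we have $Q_{ab}\equiv(-1)^aQ_{0,a+b}$. For even $b$ this gives $Q_{0b}\equiv Q_{b0}=-Q_{0b}$. Therefore
$$\Lambda=\partial\Lambda+\operatorname{span}\{Q_{0b}:b\text{ odd}\}.\tag{3}$$

It follows that the $\partial^kw^b$ span $\pi(\Lambda)$. By (2), the right-nested Wick product of $\pi(A_1),\dots,\pi(A_d)$ is the image under $\pi$ of $A_1\cdots A_d$ plus terms of lower degree. These products span $V$, so induction on degree gives
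$$V=\pi(S).\tag{4}$$

## 3. The trace functional

For polynomial kernels $A_1,\dots,A_d$, put
$$\tau(A_1,\dots,A_d)=\int_{[0,1]^d}A_1(u_1,u_2)A_2(u_2,u_3)\cdots A_d(u_d,u_1)\,du.\tag{5}$$
This is the trace of a product of integral operators on $[0,1]$, and it is invariant under cyclic shifts. Define a linear map $\ell:S_+\to\mathbb C$ by
$$\boxed{\;\ell(A_1\cdots A_d)=(-1)^{d-1}\sum_{\sigma}\tau(A_{\sigma(1)},\dots,A_{\sigma(d)})\;}\tag{6}$$
where $\sigma$ runs over the $(d-1)!$ cyclic orderings of $\{1,\dots,d\}$. The right side is symmetric and multilinear, so $\ell$ is well defined. It is the polarization of the classical expansion of the Fredholm determinant, $\log\det(1+A)=\sum_d(-1)^{d-1}\operatorname{tr}(A^d)/d$.

Let $C\subset S_+$ be the span of $\partial\Lambda$ and of all $AF+D_AF$ with $A\in\Lambda$ and $F\in S_+$. It is graded by weight. By (2) and (4), $\pi(C)$ is spanned by the elements $\partial\pi(A)$ and ${:}\pi(A)\,v{:}$, where $v\in V$ has positive weight.

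**Lemma 2.** *The functional $\ell$ vanishes on $C$. For odd $N$ we have $C_N=S_N$. For even $N>0$, the space $C_N$ is the hyperplane $\ker\ell\cap S_N$, and $Q_{0,N-1}\notin C_N$.*

*Proof.* The kernel $\partial A$ vanishes on the diagonal, so $\ell(\partial A)=0$. Next we claim that
$$\sum_{i=1}^d\tau(B_1,\dots,B_i,A,B_{i+1},\dots,B_d)=\sum_{i=1}^d\tau(B_1,\dots,D_AB_i,\dots,B_d).\tag{7}$$
Read indices modulo $d$. The $i$-th integrand on the left contains
$$B_i(\,\cdot\,,s)\,A(s,t)\,B_{i+1}(t,\,\cdot\,),\qquad (s,t)\in[0,1]^2.$$
(For $d=1$ the integrand is $B_1(t,s)A(s,t)$.) Cut the square along its diagonal. By (1), the triangle $s<t$ gives the second term of $D_AB_i$, and the triangle $t<s$ gives the first term of $D_AB_{i+1}$. Summing over $i$ proves (7).

Every cyclic ordering of $A,B_1,\dots,B_d$ arises exactly once by inserting $A$ into a cyclic ordering of $B_1,\dots,B_d$. So (7) and the sign in (6) give $\ell(AF)=-\ell(D_AF)$ for $F=B_1\cdots B_d$. Hence $\ell(C)=0$.

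Modulo $C$, the congruence $AF\equiv-D_AF$ lowers degree, so every element of $S_N$ is congruent to an element of $\Lambda_N$. By (3), $S_N/C_N$ is zero for odd $N$ and is spanned by $Q_{0,N-1}$ for even $N$. In the even case, $\ell(Q_{0,N-1})=\int_0^12u^{N-1}du=2/N\ne0$. ∎

**Proposition 3.** *Let $N_0\geq4$ be even, and suppose that*

* **(a)** *$I_N=0$ for all $N<N_0$;*
* **(b)** *for every even $N\ge N_0$ there is $F\in I_N$ with $\ell(F)\ne0$.*

*Then $\{w^1,w^3,\dots,w^{N_0-3}\}$ is a minimal strong generating set of $V$.*

*Proof.* By Lemma 2 and (b), $S_N=C_N+I_N$ whenever $N$ is odd or $N\ge N_0$. For these $N$ we get $V_N=\pi(C_N)$. For the remaining $N>0$ we get $V_N=\pi(C_N)+\mathbb Cw^{N-1}$. The space $\pi(C_N)$ is spanned by derivatives and Wick products of elements of lower weight. Strong generation follows by induction on $N$.

Suppose that some $w^{N-1}$ with $N<N_0$ could be omitted. Each right-nested monomial of weight $N$ in the other generators and their derivatives lies in $\pi(C_N)$, so $w^{N-1}\in\pi(C_N)$. By (a), $Q_{0,N-1}\in C_N$. This contradicts Lemma 2. ∎

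## 4. Proof of Theorem A

We check (a) and (b) in each case.

### 4.1. The case $c=m/2$

Here $n=0$ and $N_0=2m+2$.

**(b)** For odd $b\ge1$, take $F=Q_{01}^{\,m}\,Q_{0b}$. Its weight $2m+b+1$ runs through all even $N\ge N_0$. Each of the $m+1$ factors of $\pi(F)$ is linear in the $m$ odd variables $\phi_0^1,\dots,\phi_0^m$, so $\pi(F)=0$. The kernels $Q_{01}=x+y$ and $Q_{0b}=x^b+y^b$ are positive on $(0,1]^2$. Hence $(-1)^m\ell(F)>0$.

**(a)** An element of weight less than $2m+2$ has degree at most $m$. For $d\le m$, compose $\pi|_{\operatorname{Sym}^d\Lambda}$ with the projection onto the terms that are quadratic in each of the families $\phi^1,\dots,\phi^d$. The quadratics in one family form a copy of $\Lambda$. The composite is a nonzero multiple of the symmetrization map $\operatorname{Sym}^d\Lambda\to\Lambda^{\otimes d}$, which is injective. ∎

### 4.2. The case $c=-n$

Here $m=0$. Put $k=n+1$ and $N_0=2k^2$. For $0\le a_1<\dots<a_{2k}$, consider
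$$P=\operatorname{Pf}(Q_{a_ia_j})=\frac1{2^kk!}\sum_{\sigma\in \mathfrak S_{2k}}\operatorname{sgn}(\sigma)\prod_{i=1}^kQ_{a_{\sigma(2i-1)}a_{\sigma(2i)}}.$$
It has weight $k+\sum a_i\ge2k^2$. The matrix $(q_{a_ia_j})$ has rank at most $2n<2k$, so $P\in I$.

**(a)** The second fundamental theorem for $\mathrm{Sp}(2n)$ [We, Theorem 6.1.B] says that these Pfaffians generate $I$. They all have weight at least $N_0$.

**(b)** Put
$$E_{ij}(x,y)=(-x)^{a_i}y^{a_j},\qquad H_{ij}=\int_0^1u^{a_i}(-u)^{a_j}du=\frac{(-1)^{a_j}}{a_i+a_j+1}.\tag{8}$$
Then $Q_{a_ia_j}=E_{ij}-E_{ji}$, and
$$\tau(E_{i_1j_1},\dots,E_{i_kj_k})=H_{j_1i_2}H_{j_2i_3}\cdots H_{j_ki_1}.$$

Apply (6) to the alternating sum defining $P$. Permuting the $k$ pairs of indices is an even permutation, so all $(k-1)!$ cyclic orderings contribute equally. Exchanging the indices within a pair is odd, so each $E_{ij}-E_{ji}$ may be replaced by $2E_{ij}$. Thus
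$$\ell(P)=\frac{(-1)^{k-1}}{k}\sum_{\sigma}\operatorname{sgn}(\sigma)\,H_{\sigma(2)\sigma(3)}H_{\sigma(4)\sigma(5)}\cdots H_{\sigma(2k)\sigma(1)}.$$
A cyclic shift of $2k$ letters is odd, so the sum equals $-k!\operatorname{Pf}(H-H^{\mathsf T})$. Therefore
$$\ell(P)=(k-1)!\,\operatorname{Pf}(H^{\mathsf T}-H)=(k-1)!\,\operatorname{Pf}\Big(\frac{(-1)^{a_i}-(-1)^{a_j}}{a_i+a_j+1}\Big).$$

Choose $(a_1,\dots,a_{2k})=(0,1,\dots,2k-2,b)$ with $b\ge2k-1$ odd. The weight of $P$ then runs through all even $N\ge N_0$. The $a_i$ alternate in parity, and matrix entries with $a_i\equiv a_j\pmod 2$ vanish. So the Pfaffian is a determinant:
$$\ell(P)=2^k(k-1)!\,\det\Big(\frac1{1+a_{2i-1}+a_{2j}}\Big)_{i,j=1}^k.\tag{9}$$
This is nonzero by Cauchy's formula
$$\det\Big(\frac1{x_i+y_j}\Big)=\frac{\prod_{i<j}(x_i-x_j)(y_i-y_j)}{\prod_{i,j}(x_i+y_j)}.$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

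Now $m=1$. Put $d=2n+2$ and $N_0=d^2$. We again check the hypotheses of Proposition 3.

### 5.1. The relations

The facts in this subsection follow from Sergeev's invariant theory [S]. We include direct proofs.

For $0\le a_1<\dots<a_d$, let
$$F=\det(Q_{a_ia_j})=\operatorname{Pf}(Q_{a_ia_j})^2.$$
We claim that $F\in I$. Extend scalars to the field of rational functions in the even variables. The bosonic part of the matrix $(q_{a_ia_j})$ has rank at most $2n<d$, so after a change of basis its first row vanishes. The first row of the full matrix is then divisible by a single odd element, and so is its Pfaffian. Hence the Pfaffian has square zero.

The weight of $F$ is $d+2\sum a_i$. For $(a_i)=(0,1,\dots,d-2,b)$ with $b\ge d-1$, it runs through all even $N\ge N_0$.

To prove (a), let $P_k=\operatorname{Pf}(Q_{ab})_{0\le a,b<2k}$, which has weight $2k^2$. We use the classical fact that the $\mathrm{GL}_R$-highest weight vectors in
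$$\mathbb C[Q_{ab}:a,b<R]=\operatorname{Sym}(\textstyle\bigwedge^2\mathbb C^R)$$
are, up to scalars, the monomials in the $P_k$ with $2k\le R$ [GW, §5.7].

The map $\pi$ is equivariant for linear substitutions in the subscripts $0,\dots,R-1$. The raising operators replace a subscript by a smaller one, so they lower conformal weight. If (a) failed, $I$ would therefore contain a monomial in the $P_k$ of weight less than $4(n+1)^2$. Such a monomial has at most one factor with $k>n$.

Every $\pi(P_k)$ is nonzero, since its purely fermionic part is $(-1)^k(2k-1)!!\,\phi_0\cdots\phi_{2k-1}$. For $k\le n$ its purely bosonic part is also nonzero, as one sees by evaluating on part of a symplectic basis. Comparing terms of lowest fermionic degree then shows that $\pi(P_k)$ is not a zero divisor for $k\le n$. So the monomial has nonzero image under $\pi$. This contradiction proves (a).

### 5.2. The value of $\ell$ on a determinant

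Condition (b) follows from the next lemma.

**Lemma 4.** *Let $d\ge2$ be even, let $0\le a_1<\dots<a_d$, and define the $d\times d$ matrix $H$ by (8). Then $H$ is invertible, $\theta=\operatorname{tr}(H^{-1}H^{\mathsf T})$ is positive, and*
$$\ell\big(\det(Q_{a_ia_j})\big)=(d-2)!\,(d-2+\theta)\det H\ne0.\tag{10}$$

*Proof.* We have $H=G\varepsilon$, where $\varepsilon=\operatorname{diag}((-1)^{a_i})$ and $G$ is the positive definite Gram matrix of the functions $u^{a_i}$ on $[0,1]$. So $H$ is invertible. Also $H^{-1}H^{\mathsf T}=(\varepsilon G^{-1}\varepsilon)G$ is a product of two positive definite matrices, so $\theta>0$. It remains to prove the equality in (10). Write $F=\det(Q_{a_ia_j})$.

*Step 1: reduction to a $2\times2$ matrix.* We use the exterior algebra on $\xi_1,\eta_1,\dots,\xi_d,\eta_d$, and extend $\ell$ and $\tau$ linearly over its even part. Put $\mathrm{vol}=\prod_i\xi_i\eta_i$, and write $[\,\cdot\,]$ for the coefficient of $\mathrm{vol}$. For a matrix $Z$ over a commutative algebra,
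$$\Big(\sum_{i,j} Z_{ij}\xi_i\eta_j\Big)^d=d!\,\det Z\cdot\mathrm{vol}.\tag{11}$$

Let $\xi(x)=\sum\xi_ix^{a_i}$ and $\eta(x)=\sum\eta_ix^{a_i}$. The element $\Omega=\sum Q_{a_ia_j}\xi_i\eta_j$ is the kernel
$$\Omega(x,y)=\xi(-x)\eta(y)+\eta(-x)\xi(y).$$
Define commuting nilpotent elements
$$p=\sum H_{ij}\xi_i\eta_j,\quad r=\sum H_{ij}\eta_i\xi_j,\quad s=\sum H_{ij}\xi_i\xi_j,\quad t=\sum H_{ij}\eta_i\eta_j,$$
and put $M=\begin{pmatrix}r&t\\ s&p\end{pmatrix}$.

Expand $\tau(\Omega,\dots,\Omega)$, with $d$ arguments. In each term, move the first odd factor past the other $2d-1$ and integrate. This gives $\tau(\Omega,\dots,\Omega)=-\operatorname{tr}M^d$. By (6) and (11),
$$\ell(F)=\frac{(-1)^d}{d}[\operatorname{tr}M^d]=-[\log\Delta],\tag{12}$$
where $\Delta=\det(1+M)=(1+p)(1+r)-st$.

*Step 2: integration by parts.* Let $e$ be the even derivation with $e\xi_i=\eta_i$ and $e\eta_i=0$. It preserves degree and kills $\mathrm{vol}$, so $[e\Psi]=0$ for every $\Psi$. We have
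$$ep=er=t,\qquad es=p+r,\qquad et=0.$$
With $\Delta_0=(1+p)(1+r)$, it follows that $e\Delta_0=(2+p+r)t$ and $e\Delta=2t$.

For the moment regard $p,r,s,t$ as independent commuting indeterminates, with $e$ given by the same formulas. Let $\varphi(z)=z\log z-z$, expanded about $z=1$. Since $\Delta\equiv\Delta_0\pmod t$, the quotient $\Psi=(\varphi(\Delta)-\varphi(\Delta_0))/t$ is a formal power series. It satisfies
$$e\Psi=2\log\Delta-(2+p+r)\log\Delta_0.$$
Substitute the nilpotent elements back and use $[e\Psi]=0$. Only terms of degree $d$ in $p,r$ contribute, and $d$ is even, so (12) becomes
$$\ell(F)=-\Big[\Big(1+\frac{p+r}2\Big)\log\Delta_0\Big]=\Big[\frac{p^d+r^d}{d}-\frac{(p+r)(p^{d-1}+r^{d-1})}{2(d-1)}\Big].$$

*Step 3: evaluation.* By (11), $[(\lambda p+\mu r)^d]=d!\det(\lambda H-\mu H^{\mathsf T})$. This is symmetric in $\lambda$ and $\mu$ because $d$ is even. Comparing coefficients gives
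$$[p^d]=[r^d]=d!\det H,\qquad[p^{d-1}r]=[pr^{d-1}]=-(d-1)!\,\theta\det H.$$
Hence
$$\ell(F)=\Big(2(d-1)!-\frac{d!-(d-1)!\,\theta}{d-1}\Big)\det H=(d-2)!\,(d-2+\theta)\det H.\qquad∎$$

Proposition 3 now applies with $N_0=4(n+1)^2$, and Theorem B follows. ∎

## 6. Two checks

These comparisons are not needed for the proofs. The quadratic generators in [L2] are $\frac12q_{ab}$ for the two families considered below. If $F$ has degree $d$ and even weight $N$, Lemma 2 gives
$$2^{-d}F\equiv 2^{-d}N\,\ell(F)\cdot\tfrac12Q_{0,N-1}\pmod C.$$
So in the normalization of [L2], the remainder is $2^{-d}N\ell(F)$.

1. For the Pfaffian in §4.2, formula (9) gives the remainder $n!\,N\det\big((1+a_{2i-1}+a_{2j})^{-1}\big)$. Expanded by Cauchy's formula, this is the closed formula of [L2].

2. For $c=-\frac12$, take $d=4$ and $(a_i)=(0,1,2,3)$, so that $N=16$ and $G$ is the $4\times4$ Hilbert matrix. Then $\det H=1/6048000$ and $\theta=5884$. Formula (10) gives the remainder
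$$\frac{2\cdot5886}{6048000}=\frac{109}{56000},$$
which is the value found by computer in the appendix of [L2].

## References

[BFH] J. de Boer, L. Fehér, A. Honecker, *A class of $\mathcal W$-algebras with infinitely generated classical limit*, Nuclear Phys. B 420 (1994); arXiv:hep-th/9312049.

[CL] T. Creutzig, A. Linshaw, *Trialities of orthosymplectic $\mathcal W$-algebras*, Adv. Math. 409 (2022); arXiv:2102.10224.

[GW] R. Goodman, N. Wallach, *Symmetry, Representations, and Invariants*, Graduate Texts in Mathematics 255, Springer, 2009.

[K] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., American Mathematical Society, 1998.

[KWY] V. Kac, W. Wang, C. Yan, *Quasifinite representations of classical Lie subalgebras of $\mathcal W_{1+\infty}$*, Adv. Math. 139 (1998), 56–140.

[L1] A. Linshaw, *Invariant theory and the $\mathcal W_{1+\infty}$ algebra with negative integral central charge*, J. Eur. Math. Soc. 13 (2011), 1737–1768.

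[L2] A. Linshaw, *The structure of the Kac–Wang–Yan algebra*, Comm. Math. Phys. 345 (2016), 545–585; arXiv:1205.4469.

[S] A. Sergeev, *An analog of the classical invariant theory for Lie superalgebras. II*, Michigan Math. J. 49 (2001); arXiv:math/9904079.

[Wa] W. Wang, *Dual pairs and infinite dimensional Lie algebras*, Contemp. Math. 248 (1999), 453–469.

[We] H. Weyl, *The Classical Groups: Their Invariants and Representations*, Princeton University Press, 1946.
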